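# Strong Chang's Conjecture from a single name

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox proved that if some semiproper poset destroys the stationarity of $([\omega_2]^\omega)^V$, then Strong Chang's Conjecture holds. We give a proof that stays in the ground model: extend a semigeneric condition to decide one name, and adjoin the decided ordinal. We also obtain the stronger conclusion of Cox and Sakai in one step, without their transfinite iteration or uncountable models. Complete proofs of the converse and of the outer-model version are included.

## 1. Introduction

### Definitions

Throughout, $\omega_1$ and $\kappa=\omega_2$ are computed in $V$. Let $\theta>\kappa$ be regular and let $\Delta$ be a wellorder of $H_\theta$. A *model* is a countable elementary substructure of $\mathfrak A=(H_\theta,\in,\Delta)$. Write $M\sqsubseteq N$ if $M\subseteq N$ and $M\cap\omega_1=N\cap\omega_1$. An *extension* of a model $M$ is a model $N\sqsupseteq M$.

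The following principles are asserted for all sufficiently large regular $\theta$, all $\Delta$, and **all** models $M$.

- $\mathrm{SCC}$: some extension of $M$ meets $[\sup(M\cap\kappa),\kappa)$.
- $\mathrm{SCC}^{\rm split}$: $M$ has two extensions whose intersections with $\kappa$ are $\subseteq$-incomparable.
- $\mathrm{SCC}^{\rm cof}$: for every $\gamma<\kappa$, some extension of $M$ meets $[\gamma,\kappa)$.

The principle $\mathrm{SCC}^{\rm cof}_{\rm gap}$ of [1] is $\mathrm{SCC}^{\rm cof}$ with an extra requirement, which we shall not need.

A condition $q\in\mathbb P$ is *$N$-semigeneric* if, for every $\mathbb P$-name $\tau\in N$,
$$q\Vdash \text{“if }\tau\in\check\omega_1\text{ then }\tau\in\check N\text{”}.$$
The poset $\mathbb P$ is *semiproper* if, for all sufficiently large regular $\lambda$ and all (equivalently, club many) countable $N\prec H_\lambda$ containing $\mathbb P$, there is an $N$-semigeneric condition below each $p\in\mathbb P\cap N$.

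As usual, $S\subseteq[\kappa]^\omega$ is nonstationary if there is an $F:[\kappa]^{<\omega}\to\kappa$ under which no member of $S$ is closed. Following Foreman–Magidor [4] and Cox [1], a poset is *nonreasonable at $[\omega_2]^\omega$* if some condition forces $([\kappa]^\omega)^V$ to be nonstationary.

The Friedman–Krueger poset [5] is $\mathbb Q=\mathrm{Add}(\omega)*\dot{\mathbb C}$. The nontrivial conditions of $\mathbb C$ are the increasing continuous chains $\langle x_i:i\le\eta\rangle$, with $\eta<\omega_1$, of members of $[\kappa]^\omega\setminus V$. They are ordered by end-extension.

### Known results and proofs

**Theorem A** (Cox [1, Theorem 4]). *If some semiproper poset is nonreasonable at $[\omega_2]^\omega$, then $\mathrm{SCC}$ holds.*

Cox also proved that $\mathrm{SCC}^{\rm cof}_{\rm gap}$ implies that $\mathbb Q$ is semiproper [1, Theorem 5]. Cox and Sakai sharpened both implications; see also the survey [2].

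**Theorem B** (Cox–Sakai [3, Theorem 1.2(a)–(c) and Lemma 2.4]). *The following are equivalent, and they follow from $\mathrm{SCC}^{\rm cof}$.*

*(a) $\mathrm{SCC}^{\rm split}$.*

*(b) $\mathbb Q$ is semiproper.*

*(c) Some semiproper poset is nonreasonable at $[\omega_2]^\omega$.*

Cox's proof of Theorem A uses a transfer lemma, after Woodin, to obtain stationarily many counterexamples. It then applies Shelah's theorem that semiproper forcing preserves semistationarity, and lifts the resulting stationary set to a larger structure in the extension.

The shortest earlier argument I know is the sketch in [3, Claim 3.3.1], which refers to [1] for details. It assumes that $M$ contains a suitable name and passes to $V[G]$. There it shows that $M[G]\cap\kappa\notin V$ and places a ground-model Skolem hull inside $M[G]$.

To reach $\mathrm{SCC}^{\rm split}$, Cox and Sakai first prove SCC and iterate it $\omega_1$ times to build uncountable Chang models. They then take a stationary set of counterexamples to splitting and show that the Chang extensions of each have a unique trace on $\kappa$. Finally they compare countable extensions with this trace and examine the least new initial segment of $M[G]\cap\kappa$ [3, §3.3].

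### What is new

The contribution is in the proofs.

1. **Theorem A is proved with one name and one condition (§2).** We apply nonreasonableness to the old set $M\cap\kappa$ itself. This removes all the stationary-set machinery of [1]. It also removes the generic extension, the model $M[G]$ and its closure properties from the sketch in [3].

2. **The implication (c)⇒(a) takes one step (§3).** The ordinals that can be individually adjoined to $M$ form a set $E(M)\in V$. The set $M[G]\cap\kappa$ is a new subset of $E(M)$, so it is not an initial segment, and this gives the splitting. We need no prior proof of SCC, no iteration, no Chang models and no uniqueness argument. The same set $E(M)$ reduces $\mathrm{SCC}^{\rm cof}\Rightarrow\mathrm{SCC}^{\rm split}$ to counting.

3. **The converse uses no stationarity theorem (§3).** The argument in [1], on which [3] relies, quotes the theorem of Abraham–Shelah, Gitik and Veličković that $[\kappa]^\omega\setminus V$ is projective stationary after adding a Cohen real. We use only that $x\notin V$ implies $x\cup\{\xi\}\notin V$.

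Several ideas are borrowed. Composing a name for an ordinal with ground-model functions into $\omega_1$ goes back to Shelah's analysis of Namba forcing [7, Chapter XII]. Adjoining one ordinal is also the last step in [1] and [3]. Cox and Sakai use the fact that initial segments of an old set are old, applied to their Chang model. Letting the Cohen real choose between incompatible extensions is their idea too.

No result of [1] or [3] is used below. We assume only textbook facts about forcing, clubs and elementary submodels [6].

## 2. Proof of Theorem A

We first prove two standard facts about models. For a model $M$ and $\alpha<\kappa$, put
$$M(\alpha)=\{f(\alpha): f\in M\text{ is a function with domain }\kappa\}.$$

**Lemma 1.**

*(i) $M(\alpha)$ is the least elementary substructure of $\mathfrak A$ containing $M\cup\{\alpha\}$.*

*(ii) If $M,N$ are models with $M\cap\omega_1=N\cap\omega_1$, and $\beta\in M\cap N\cap\kappa$, then $M\cap\beta=N\cap\beta$.*

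*Proof.* (i) The constant functions and the identity give $M\cup\{\alpha\}\subseteq M(\alpha)$. Minimality is clear. Given a formula $\varphi$ and functions $f_1,\dots,f_n\in M$ on $\kappa$, let $g(\xi)$ be the $\Delta$-least $y$ with $\mathfrak A\models\varphi(y,f_1(\xi),\dots,f_n(\xi))$, or $0$ if there is none. Then $g\in M$, and $g(\alpha)$ verifies the Tarski–Vaught test.

(ii) The $\Delta$-least injection $g:\beta\to\omega_1$ lies in both models. So each model contains $\xi<\beta$ exactly when it contains $g(\xi)$. ∎

Assume the hypothesis of Theorem A.

**Step 1: place the witnesses in $M$.** There are a regular $\lambda>\kappa$ and $\mathbb P,p,\dot F\in H_\lambda$ such that:

- $p\in\mathbb P$ forces that $\dot F:[\kappa]^{<\omega}\to\kappa$ and that no member of $([\kappa]^\omega)^V$ is closed under $\dot F$;
- for each countable $N\prec H_\lambda$ containing $\mathbb P$ and $p$, some $q\le p$ is $N$-semigeneric.

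Let $\theta>|H_\lambda|$ be regular, let $\Delta$ be arbitrary, and let $M$ be any model. Being such a tuple $(H_\lambda,\mathbb P,p,\dot F)$ is absolute between $H_\theta$ and $V$, since $H_\theta$ contains all subsets of its elements. By elementarity we may therefore take the tuple in $M$.

Choose an $(M\cap H_\lambda)$-semigeneric $q\le p$. It is $M$-semigeneric, because for each name $\tau\in M$ the canonical name $\{(\check\xi,r):\xi<\omega_1,\ r\Vdash\check\xi\in\tau\}$ for $\tau\cap\omega_1$ lies in $M\cap H_\lambda$.

**Step 2: decide one name.** The set $M\cap\kappa$ belongs to $([\kappa]^\omega)^V$, so $q$ forces that it is not closed under $\dot F$. Hence there are $r\le q$, a finite $a\subseteq M\cap\kappa$, and $\alpha\in\kappa\setminus M$ with
$$r\Vdash\dot F(\check a)=\check\alpha.$$
Suppose $f\in M$ has domain $\kappa$ and $f(\alpha)\in\omega_1$. Then $M$ contains a name for $\check f(\dot F(\check a))$, and $r$ forces its value to be $f(\alpha)$. By semigenericity, $f(\alpha)\in M$. Thus $M\sqsubseteq M(\alpha)$.

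Since $\alpha\in M(\alpha)\setminus M$, Lemma 1(ii) gives $\alpha\ge\sup(M\cap\kappa)$. So $M(\alpha)$ is the extension required by SCC. ∎

## 3. The sharp form and its converse

For a model $M$, let
$$E(M)=\{\alpha<\kappa: M\sqsubseteq M(\alpha)\}.$$
By Lemma 1(i), every extension $N$ of $M$ satisfies $N\cap\kappa\subseteq E(M)$.

A *splitting pair* for $M$ is a pair $\alpha<\beta$ in $E(M)$ with $\alpha\notin M(\beta)$. If an extension $N$ of $M$ contains $\beta$, then $N\cap\beta=M(\beta)\cap\beta$ by Lemma 1(ii). Hence
$$\text{no extension of }M\text{ contains both members of a splitting pair.}\tag{1}$$
In particular, $M(\alpha)\cap\kappa$ and $M(\beta)\cap\kappa$ are incomparable.

Conversely, suppose extensions $N_0,N_1$ have incomparable intersections with $\kappa$. Choose $\alpha\in N_0\setminus N_1$ and $\beta\in N_1\setminus N_0$ below $\kappa$, where by symmetry $\alpha<\beta$. This is a splitting pair, since $M(\beta)\subseteq N_1$.

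So $\mathrm{SCC}^{\rm split}$ says exactly that every model has a splitting pair. We now prove Theorem B.

### (c) implies (a)

Given $M$, take $\mathbb P,\dot F,q$ as in Step 1. Let $G\ni q$ be generic and put $z=M[G]\cap\kappa$. Recall that $M[G]\prec H_\theta^{V[G]}$. Since $M\sqsubseteq M[G]$, the ordinal $\omega_1$ is not collapsed. The countable set $z$ is closed under $\dot F^G$, so $z\notin V$.

For every $\beta\in z$ we have $M(\beta)\subseteq M[G]$. Thus $z\subseteq E(M)$. All initial segments of $E(M)$ lie in $V$, so $z$ is not one of them. Choose $\alpha<\beta$ in $E(M)$ with $\beta\in z$ and $\alpha\notin z$. Then $\alpha\notin M(\beta)$, so this is a splitting pair. ∎

### $\mathrm{SCC}^{\rm cof}$ implies (a)

The set $E(M)$ is unbounded in $\kappa$. Choose $\beta\in E(M)$ with $E(M)\cap\beta$ uncountable. Then choose $\alpha\in E(M)\cap\beta$ outside the countable set $M(\beta)$. ∎

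### (b) implies (c)

Adding one ordinal to a set outside $V$ gives a set outside $V$. Therefore
$$\text{for each }\xi<\kappa,\text{ the conditions whose last entry contains }\xi\text{ are dense in }\mathbb C.\tag{2}$$
So the generic chain covers $\kappa$. If $\mathbb Q$ is semiproper, it preserves $\omega_1$, and the chain must have length $\omega_1$. Its range is then a club in $[\kappa]^\omega$ disjoint from $V$. ∎

### (a) implies (b)

In $V$, fix a splitting pair $\alpha_K^0<\alpha_K^1$ for every model $K$. Let $M$ be a model containing $\mathbb Q$, and let $(s,\dot p)\in\mathbb Q\cap M$. Let $c\in2^\omega$ be any Cohen generic extending $s$. In $V[c]$ define
$$M_0=M,\qquad M_{n+1}=M_n\big(\alpha_{M_n}^{c(n)}\big),\qquad z=\bigcup_n M_n\cap\kappa.$$
Each $M_n$ is a model in $V$, and $M_n\sqsubseteq M_{n+1}$. By (1),
$$c(n)=1\iff\alpha^1_{M_n}\in z.$$
If $z$ were in $V$, we could run the recursion in $V$ and recover $c$. Hence $z\notin V$.

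Let $N=\bigcup_n M_n[c]\prec H_\theta^{V[c]}$. Since Cohen forcing is countable, $M_n[c]$ has the same ordinals as $M_n$. Thus $N\cap\kappa=z$ and $N\cap\omega_1=M\cap\omega_1$.

Choose conditions $\dot p^{\,c}=p_0\ge p_1\ge\cdots$ in $\mathbb C\cap N$ meeting every dense set that belongs to $N$. Each entry $x$ of each $p_n$ is a countable element of $N$, so $x\subseteq z$. Also $x\ne z$, because $\sup x+1\in z$. By (2), these entries have union $z$. So $\bigcup_n p_n$ has limit length, and appending $z$ gives a condition $p^*$ below every $p_n$.

For each $\mathbb C$-name $\tau\in M[c]$, some $p_n$ either forces $\tau\notin\omega_1$ or decides $\tau$ to be a particular $\xi<\omega_1$. In the second case $\xi\in N\cap\omega_1=M\cap\omega_1$. Thus $p^*$ is $M[c]$-semigeneric.

Since $c$ was arbitrary, there is a name $\dot p^*$ that $s$ forces to be such a condition. Every $\mathbb Q$-name in $M$ is interpreted by $c$ as a $\mathbb C$-name in $M[c]$. Hence $(s,\dot p^*)\le(s,\dot p)$ is $M$-semigeneric. ∎

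## 4. Outer models

Cox also proves Theorem A for outer models that need not be forcing extensions. The same method covers this version. Recall that $S\subseteq[H]^\omega$ is *semistationary* if $\{y\in[H]^\omega:\exists x\in S\ (x\sqsubseteq y)\}$ is stationary.

**Theorem C** (Cox [1, Theorem 22]). *Let $W$ be an outer model of $V$ satisfying ZFC. Suppose that every stationary set of countable models in $V$ is semistationary in $W$, and that $([\kappa]^\omega)^V$ is nonstationary in $W$. Then $V\models\mathrm{SCC}$.*

*Proof.* In $V$, let $H=H_{\omega_3}$. For countable $x\prec H$, put
$$E'(x)=\{\alpha<\kappa: f(\alpha)\in x\text{ for every }f:\kappa\to\omega_1\text{ in }x\}.$$
Let $S$ be the set of such $x$ with $E'(x)\subseteq x$.

Take $\theta>2^{|H|}$, and suppose that a model $M$ has no extension as required by SCC. By Lemma 1,
$$E'(M\cap H)=E(M)\subseteq M,$$
so $M\cap H\in S$. Now $S\in M$, and $M\cap H$ belongs to every club of $[H]^\omega$ lying in $M$. By elementarity, $S$ is stationary.

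In $W$, let $F$ witness that $([\kappa]^\omega)^V$ is nonstationary. By semistationarity there are $x\in S$ and $y\sqsupseteq x$ such that $y\cap\kappa$ is closed under $F$ and $y$ is closed under function application. For $\alpha\in y\cap\kappa$ and $f:\kappa\to\omega_1$ in $x$, we have $f(\alpha)\in y\cap\omega_1\subseteq x$. Hence $y\cap\kappa\subseteq E'(x)\subseteq x$. So $x\cap\kappa=y\cap\kappa$ is a member of $([\kappa]^\omega)^V$ closed under $F$, a contradiction. ∎
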